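# Narrow coverings of $\omega$-ary products by $F_\sigma$ sets and by Borel sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mrówka's hypothesis $S(\aleph_0)$, which arose in dimension theory, says that if $X$ is a discrete set of size $2^{\aleph_0}$, then ${}^\omega X$ is not a union of $F_\sigma$ sets $A_n$ such that $A_n$ has countable intersection with every line in the $n$th coordinate direction. Dougherty placed its consistency strength between the partition properties $\kappa\to(\omega)^{<\omega}$ and $\kappa\to(\omega_1+\omega)^{<\omega}$.

We prove in ZFC that $S(\aleph_0)$ is equivalent to the free subset property of the continuum. It is therefore equiconsistent with the existence of an $\omega$-Erdős cardinal. In contrast, the corresponding statement for $G_\delta$ sets implies that $0^\sharp$ exists. We also find the exact strength of the statement for Borel sets, which lies strictly between $\kappa\to(\omega_1)^{<\omega}$ and $\kappa\to(\omega_1+\omega)^{<\omega}$.

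## 1. Introduction

Let $f$ be a binary operation on a set $X$, and give ${}^\omega X$ the product topology with $X$ discrete. The sequences $s$ with $s(0)=f(s(1),s(2))$ form a closed set which has just one point on each line in the direction of coordinate $0$. Suppose $X$ carries countably many operations, and every infinite sequence has an entry generated by the other entries. Then countably many sets of this kind cover ${}^\omega X$.

There are many other closed sets which are "narrow" in some direction. When $X$ is the Cantor set, for instance, one can require that the $n$th digit of $s(0)$ be the first digit of $s(n+1)$ for all $n$. Now $s(0)$ is determined by the other coordinates, but not by finitely many of them. We will see that such closed sets are of no additional help in covering the product, whereas $G_\delta$ sets can be.

Narrow coverings of finite products go back to Sierpiński and Kuratowski; see Simms [15]. The infinite case was studied by Dougherty [7]. He wrote $NNC(\kappa,\aleph_1,\Gamma)$ for the assertion that ${}^\omega\kappa$ cannot be covered by sets $A_n\in\Gamma$, where $A_n$ meets each line in direction $n$ in a countable set. The statement $NNC(2^{\aleph_0},\aleph_1,F_\sigma)$ is the hypothesis $S(\aleph_0)$, from which Mrówka [14] constructed a zero-dimensional metrizable space with no zero-dimensional completion. Dougherty proved that both $S(\aleph_0)$ and its Borel analogue are consistent relative to a cardinal $\kappa\to(\omega_1+\omega)^{<\omega}$, and that both require a cardinal $\kappa\to(\omega)^{<\omega}$. I know of no later improvement of either bound.

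We close both gaps. For $F_\sigma$ sets, the nonexistence of narrow coverings is outright equivalent to the free subset property (Theorem 3.1). So the lower bound is the exact strength of $S(\aleph_0)$, and an $\omega$-Erdős cardinal suffices for the consistency of Mrówka's example. This also settles the $F_\sigma$ case of Problem 1 in [7, §8], the question about the variant of $S(\aleph_0)$ stated in Problem 9, and Problem 10.

The equivalence stops at $F_\sigma$, since $NNC(\kappa,\aleph_1,G_\delta)$ implies that $0^\sharp$ exists (Theorem 5.1). This answers Problem 4 negatively. For Borel sets neither of Dougherty's bounds is exact. We isolate a partition property $\mathrm{Ht}(\kappa)$ and prove that it gives the exact strength (Corollary 5.2), which answers Problem 2.

Section 2 contains the definitions and the results we quote. Section 3 treats $F_\sigma$ sets by an elementary rank argument. The device of comparing the hulls of the tails of a free sequence comes from Devlin and Paris [3]. Section 4 proves the upper bound for Borel sets. It uses the pigeonhole argument of Morley's omitting types theorem [13], category quantifiers in the style of Vaught [16], and generic embeddings of the kind studied in [8]. Section 5 proves the lower bound in the Dodd–Jensen core model, where indiscernibles are obtained from a coiteration as in [5, 6, 12]. Section 6 lists some remaining questions. Sections 3, 4 and 5 can be read independently, apart from the corollaries.

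## 2. Definitions and Basic Results

We work in ZFC. The length of a sequence $\sigma$ is $\ell(\sigma)$, and $[\sigma]$ is the set of members of ${}^\omega\kappa$ extending $\sigma$. The Borel sets form the $\sigma$-algebra generated by the open sets. The letter $\theta$ denotes a sufficiently large regular cardinal.

**Definition 2.1.** A set $A\subseteq{}^\omega\kappa$ is *$\lambda$-narrow in coordinate $n$* if, whenever the other coordinates are fixed, fewer than $\lambda$ values of coordinate $n$ give a point of $A$. The statement $NNC(\kappa,\lambda,\Gamma)$ says that there are no sets $A_n\in\Gamma$ with union ${}^\omega\kappa$ such that each $A_n$ is $\lambda$-narrow in coordinate $n$.

A subset of an algebra is *free* if none of its members is generated by the others. The statement $\mathrm{Fr}_\mu(\kappa,\aleph_0)$ says that every algebra on $\kappa$ with $\mu$ operations has an infinite free subset.

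Both properties pass from $\kappa$ to larger cardinals. We use the following known results.

**Theorem 2.2.** *Let $\kappa$ and $\mu$ be infinite cardinals.*

(a) ([7, Theorem 3.3]) *$\mathrm{Fr}_\mu(\kappa,\aleph_0)$ is equivalent to $NNC(\kappa,\mu^+,\mathrm{open})$.*

(b) ([2, 3]; see [7, Corollary 3.4]) *$\mathrm{Fr}_\mu(\kappa,\aleph_0)$ follows from $\kappa\to(\omega)^{<\omega}_{2^\mu}$. The property $\mathrm{Fr}_{\aleph_0}(\kappa,\aleph_0)$ holds if $\kappa\to(\omega)^{<\omega}$ or if $\kappa$ is real-valued measurable. It is preserved by c.c.c. forcing, and it implies $L\models\kappa\to(\omega)^{<\omega}$.*

(c) ([7, Theorem 4.1]) *$NNC(\kappa,\aleph_1,\mathrm{Borel})$ is preserved by adding any number of Cohen reals.*

The partition property for the Borel case measures how far a set of indiscernibles can be continued.

**Definition 2.3.** Let $\mathfrak A$ be an expansion of $(V_\kappa,\in)$ in a countable language. A set $I\subseteq\kappa$ is *good* for $\mathfrak A$ if, for each $\gamma\in I$, any two increasing tuples of equal length from $I\setminus\gamma$ satisfy the same formulas with parameters from $V_\gamma$.

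If $I$ is good and has a largest element, let $T(I)$ be the tree of finite increasing sequences $\vec u$ of ordinals above $\max I$ such that $I\cup\operatorname{ran}\vec u$ is good. The *height* of $I$ is the rank of the empty sequence in $T(I)$. Nodes on an infinite branch have rank $\infty$.

$\mathrm{Ht}(\kappa)$ says that, for every such $\mathfrak A$ and every $\beta<\omega_1$, there is a good set $I$ of order type $\omega_1+1$ whose height is at least $|V_{\max I+\beta}|$.

Suppose $\mathfrak A$ includes a well-ordering of $V_\kappa$, and $y_0<y_1<\cdots$ are the first $\omega$ members of a good set. For Skolem terms $t$ and $u\in V_{y_0}$, the *shift*
$$t(u,y_0,\dots,y_k)\mapsto t(u,y_1,\dots,y_{k+1})$$
is an elementary embedding of the hull of $V_{y_0}\cup\{y_i:i<\omega\}$ into itself, with critical point $y_0$. It follows as usual that all members of the good set are inaccessible.

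**Proposition 2.4.**

(a) *If $\mathrm{Ht}(\kappa)$, then there are inaccessible $z<z'<\kappa$ with $z\to(\omega_1)^{<\omega}$.*

(b) *If $\kappa\to(\omega_1+\omega)^{<\omega}$, then there are inaccessible $z<z'<\kappa$ with $\mathrm{Ht}(z)$.*

*Proof.* Use the structure $(V_\kappa,\in,\prec)$, where $\prec$ is a well-ordering.

(a) There is a good set $Y\cup\{z,z'\}$, where $Y\subseteq z<z'$ and $Y$ has type $\omega_1$. The $\prec$-least counterexample to $z\to(\omega_1)^{<\omega}$ would be definable from $z$, so $Y$ would be homogeneous for it.

(b) Take $\kappa$ least. It is standard that there is then a good set $Y\cup\{z_0<z_1<\cdots\}$ with $Y\subseteq z_0$ of type $\omega_1$ (see [1, 4]). If $\mathrm{Ht}(z_0)$ fails, then every $\mathrm{Ht}(z_k)$ fails. Let $(\mathfrak A_k,\beta)$ be the least counterexample at $z_k$; by goodness, $\beta$ is independent of $k$.

For $i<k$, the set $Y\cup\{z_0,\dots,z_i\}$ is good for $\mathfrak A_k$. Let $r(i,k)$ be the rank of $\langle z_1,\dots,z_i\rangle$ in $T(Y\cup\{z_0\})$, computed for $\mathfrak A_k$. Since $Y$, $z_0$ and $r(i,k)$ belong to $V_{z_1}$, goodness shows that $r(i,k)$ is independent of $k$. Hence
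$$r(i,i+1)=r(i,i+2)>r(i+1,i+2)$$
for all $i$, which is impossible. ∎

## 3. $F_\sigma$ Coverings and the Free Subset Problem

In this section we show that the free subset property rules out narrow $F_\sigma$ coverings. In fact it gives a conclusion about arbitrary narrow sets.

**Theorem 3.1.** *For infinite cardinals $\kappa$ and $\mu$, the following are equivalent.*

(a) *$\mathrm{Fr}_\mu(\kappa,\aleph_0)$.*

(b) *$NNC(\kappa,\mu^+,F_\sigma)$.*

(c) *Whenever each $A_n\subseteq{}^\omega\kappa$ is $\mu^+$-narrow in coordinate $n$, there is a nonempty closed set $D$ such that $D\setminus A_n$ is dense in $D$ for every $n$.*

We need a free sequence with an extra property. The following lemma is essentially due to Koepke [10, §1].

**Lemma 3.2.** *Let $\kappa$ be least such that $\mathrm{Fr}_\mu(\kappa,\aleph_0)$, let $\mu\le\nu<\kappa$, and let $p\in H(\theta)$. Write $\operatorname{Hull}(X)$ for the Skolem hull of $X\cup\mu\cup\{\mu,\nu,\kappa,p\}$ in $H(\theta)$, equipped with a well-ordering. There is an increasing sequence $\nu<s_0<s_1<\cdots<\kappa$ such that, for all $n$,*
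$$s_n\notin\operatorname{Hull}(s_n\cup\{s_i:i>n\}).\tag{3.1}$$

*Proof.* There are infinite subsets of $\kappa$ which are free with respect to $\operatorname{Hull}$. Recursively choose $s_n$ least such that $s_0,\dots,s_n$ begins an increasing free $\omega$-sequence. Freeness has finite character, so the resulting sequence is free.

If (3.1) fails, then $s_n=t(b,s_{n+1},\dots,s_l)$ for a term $t$ and a finite tuple $b$ of ordinals below $s_n$. By elementarity we can take $b\in\operatorname{Hull}(\{s_n,\dots,s_l\})$. Put $F=\{s_i:i<n\text{ or }i>l\}$. By freeness, some entry $\beta$ of $b$ is outside $\operatorname{Hull}(F)$. Since $\beta\in\operatorname{Hull}(\{s_n,\dots,s_l\})$, the set $F\cup\{\beta\}$ is free. Its increasing enumeration is lexicographically below $s$, a contradiction.

Finally, $\operatorname{Hull}(\varnothing)$ contains the $\mu$ operations of an algebra on $\nu+1$ with no infinite free subset. So only finitely many $s_n$ are at most $\nu$, and we discard these. ∎

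*Proof of Theorem 3.1.* Open sets are $F_\sigma$, so (b) implies (a) by Theorem 2.2(a). If $D$ is as in (c) and each $A_n$ is $F_\sigma$, then each $A_n\cap D$ is meager in the complete metric space $D$. So (c) implies (b).

Assume (a). Since (c) passes to larger cardinals, we may take $\kappa$ least. For a sequence $\vec A=\langle A_n:n<\omega\rangle$ of subsets of ${}^\omega\kappa$, define a decreasing sequence of closed sets by
$$D_0={}^\omega\kappa,\qquad D_{\eta+1}=\bigcap_{n<\omega}\overline{D_\eta\setminus A_n},$$
taking intersections at limits. If the sequence stabilizes at a nonempty set, then that set is as required in (c). Otherwise, call the least $\xi$ with $D_\xi=\varnothing$ the *rank* of $\vec A$.

Call $\vec A$ *small* if there is a cardinal $\nu$ with $\mu\le\nu<\kappa$ such that each $A_n$ is $\nu^+$-narrow in coordinate $n$. It suffices to show that no small sequence has a rank. Suppose otherwise, and choose a small $\vec A$, with witness $\nu$, whose rank $\xi$ is as small as possible.

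Apply Lemma 3.2 with $p=\vec A$, and put $N_m=\operatorname{Hull}(\{s_i:i\ge m\})$. The order types of the sets $N_m\cap\xi$ are nonincreasing. After discarding finitely many $s_i$, we may assume that they are all equal.

Fix $m\ge1$. Let $a=\langle s_0,\dots,s_{m-1}\rangle$, and let $\pi:N_m\cap\xi\to N_0\cap\xi$ be the order isomorphism. Define
$$A'_n=\{x\in{}^\omega\kappa:\sigma^\frown x\in A_{m+n}\text{ for some }\sigma\in{}^m s_m\}.$$
The sequence $\vec A'$ belongs to $N_m$, and it is small because $|s_m|<\kappa$. Let $D'_\eta$ be its derived sets. By the minimality of $\xi$, we have $D'_\eta\ne\varnothing$ for all $\eta<\xi$.

We next observe that
$$x\in N_m\cap{}^\omega\kappa\ \text{ and }\ n<m\quad\Longrightarrow\quad a^\frown x\notin A_n.\tag{3.2}$$
Indeed, consider the set of values which, placed in coordinate $n$ of $a^\frown x$, give a point of $A_n$. This set has size at most $\nu$ and belongs to $\operatorname{Hull}(\{s_i:i\ne n\})$. It is therefore included in $\operatorname{Hull}(\nu\cup\{s_i:i\ne n\})$, which omits $s_n$ by (3.1).

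**Claim.** *If $\eta\in N_m\cap\xi$ and $x\in N_m\cap D'_\eta$, then $a^\frown x\in D_{\pi(\eta)}$.*

We argue by induction on $\eta$. If the conclusion fails, let $\zeta<\pi(\eta)$ be least with $a^\frown x\notin D_{\zeta+1}$. As $a^\frown x\in N_0$, we have $\zeta\in N_0$. Thus $\zeta=\pi(\eta')$ for some $\eta'<\eta$ in $N_m$.

We show that $a^\frown x\in\overline{D_\zeta\setminus A_n}$ for every $n$, which is a contradiction. For $n<m$ this follows from (3.2), since $a^\frown x\in D_\zeta$. Let $n\ge m$ and $l<\omega$. Since $x\in D'_{\eta'+1}$, there is $y\in D'_{\eta'}\setminus A'_{n-m}$ with $y\restriction l=x\restriction l$. By elementarity we can choose $y\in N_m$. The induction hypothesis gives $a^\frown y\in D_\zeta$. Also $a^\frown y\notin A_n$, because $a\in{}^m s_m$. As $l$ was arbitrary, this proves the claim.

For each $\eta\in N_m\cap\xi$, the nonempty set $D'_\eta$ has a member in $N_m$. Since $\pi$ is onto, the claim and (3.2) give
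$$[a]\cap D_\zeta\setminus\bigcup_{n<m}A_n\ne\varnothing$$
for all $\zeta\in N_0\cap\xi$. By the elementarity of $N_0$, this holds for all $\zeta<\xi$.

Now let $m$ vary. The sequence $s=\langle s_i:i<\omega\rangle$ lies in $\overline{D_\zeta\setminus A_n}$ for all $n$ and all $\zeta<\xi$. Hence $s\in D_{\zeta+1}$ for all $\zeta<\xi$, and so $s\in D_\xi$. This contradicts the definition of $\xi$. ∎

**Corollary 3.3.** *$S(\aleph_0)$ is equivalent to $\mathrm{Fr}_{\aleph_0}(2^{\aleph_0},\aleph_0)$, and it is equiconsistent with $(\exists\kappa)\,\kappa\to(\omega)^{<\omega}$. Moreover, $NNC(\kappa,\aleph_1,F_\sigma)$ is preserved by all c.c.c. forcing, and it holds when $\kappa$ is real-valued measurable.*

*Proof.* Combine Theorems 3.1 and 2.2(b). For the consistency of $S(\aleph_0)$, start with $\kappa\to(\omega)^{<\omega}$ and use any c.c.c. forcing which makes $2^{\aleph_0}\ge\kappa$. ∎

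Problem 9 of [7] concerns the variant of $S(\aleph_0)$ in which $X={}^\omega2$ and $A_n$ must be $F_\sigma$ in a coarser topology: factor $n$ has the Cantor topology, and the other factors are discrete.

**Corollary 3.4.** *This variant is equivalent to $S(\aleph_0)$.*

*Proof.* The variant clearly follows from $S(\aleph_0)$. If $S(\aleph_0)$ fails, then there is an algebra on ${}^\omega2$ with countably many operations and no infinite free subset. Let $A_n$ be the set of $s$ such that $s(n)$ is generated by the other entries. These sets form an $\aleph_1$-narrow covering. Each $A_n$ is a countable union of graphs of continuous maps from the product of the discrete factors into factor $n$, and such graphs are closed. ∎

**Corollary 3.5.** *Relative to a supercompact cardinal with a measurable cardinal above it, it is consistent that $NNC(2^\kappa,\kappa^+,F_\sigma)$ holds for an uncountable strong limit cardinal $\kappa$ of cofinality $\omega$.*

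*Proof.* Make the supercompactness of $\kappa$ indestructible [11], and let $\lambda>\kappa$ be measurable. Then $\mathrm{Fr}_\kappa(\lambda,\aleph_0)$ holds. Add $\lambda$ Cohen subsets of $\kappa$, and then a Prikry sequence for $\kappa$.

Both forcings have the $\kappa^+$-chain condition. Such forcing preserves $\mathrm{Fr}_\kappa(\lambda,\aleph_0)$, because the values of each new operation on $\lambda$ are covered by those of $\kappa$ old operations. In the final model, $\kappa$ is a strong limit of cofinality $\omega$ and $2^\kappa\ge\lambda$. Apply Theorem 3.1. ∎

## 4. Indiscernibles and Borel Coverings

Dougherty's proof for Borel sets uses $\omega_1$ indiscernibles followed by infinitely many more. We replace the infinite continuation by a well-founded tree of finite continuations.

**Theorem 4.1.** *$\mathrm{Ht}(\kappa)$ implies $NNC(\kappa,\aleph_1,\mathrm{Borel})$.*

The idea is that a Borel set of bounded level sees only a bounded amount of information about a forcing notion.

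**Definition 4.2.** A *$Z$-name* is a partial order $\mathbb P$ with a map $p\mapsto w_p\in{}^{<\omega}Z$ such that $q\le p$ implies $w_q\supseteq w_p$, and every condition has extensions $q$ with $w_q$ arbitrarily long. A generic filter thus determines a sequence $w\in{}^\omega Z$. The entries of the $w_p$ are called *labels*. Define the *types* of a condition by $\operatorname{tp}_0(p)=w_p$ and
$$\operatorname{tp}_\xi(p)=\big\langle\{\operatorname{tp}_\eta(q):q\le p\}:\eta<\xi\big\rangle\qquad(\xi>0).$$

If $S$ is a type and $v:Z\to Z'$, let $S^v$ be the result of replacing each label $f$ in $S$ by $v(f)$. When $S$ is the type of $p$, the type of $p$ in the relabelled name is $S^v$.

**Lemma 4.3.** *Let $B\subseteq{}^\omega Z$ be $\boldsymbol\Pi^0_\xi$, with $Z$ discrete and $1\le\xi<\omega_1$. If two conditions, possibly from different $Z$-names, have the same $\xi$-type, then one forces $\dot w\in B$ iff the other does.*

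*Proof.* If $B$ is the set of branches of a tree $T$, then $p$ forces $\dot w\in B$ iff $w_q\in T$ for all $q\le p$. If $B$ is the complement of $\bigcup_iB_i$, where the $B_i$ have lower levels, then $p$ forces $\dot w\in B$ iff no $q\le p$ forces any statement $\dot w\in B_i$. Now use induction. ∎

Assume $\mathrm{Ht}(\kappa)$, and suppose that Borel sets $A_n$ form an $\aleph_1$-narrow covering of ${}^\omega\kappa$. They are generated by countably many open sets $O_i$. Define $c:{}^{<\omega}\kappa\to{}^\omega2$ by $c(\sigma)(i)=1$ iff $[\sigma]\subseteq O_i$, and put $c^*(s)=\langle c(s\restriction m):m<\omega\rangle$. There are a countable $\beta\geq 1$ and $\boldsymbol\Pi^0_\beta$ sets $B_n\subseteq{}^\omega({}^\omega2)$ such that
$$s\in A_n\iff c^*(s)\in B_n.$$

For a Borel set $B$, the existence of $s\in{}^\omega\kappa$ with $c^*(s)\in B$ amounts to the ill-foundedness of a tree on $\kappa\times\omega$. It is therefore absolute to generic extensions. The same is true if the initial segments of $s$ are required to lie in a given ground model tree.

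For infinite $\mu<\kappa$, let $Z_\mu$ be the set of functions from ${}^{<\omega}\mu$ to ${}^\omega2$. For $\eta<\kappa$ and $\tau\in{}^{<\omega}\kappa$, define $d_\mu(\eta,\tau)\in Z_\mu$ by
$$d_\mu(\eta,\tau)(\sigma)=c(\sigma^\frown\langle\eta\rangle^\frown\tau).$$
A *tail name* is a $\kappa$-name $(\mathbb P,p\mapsto x_p)$ with $\mathbb P\subseteq V_\kappa$. Given $\mu$ and $Y\subseteq\kappa$, it induces a ${}^YZ_\mu$-name by
$$w_p(l)(\eta)=d_\mu(\eta,x_p\restriction l)\qquad(l<\ell(x_p),\ \eta\in Y).$$
We need two sets of types.

* $\mathcal S(z,\mu)$ consists of the $\beta$-types of conditions in the names induced with $Y=z$.
* $\mathcal G(\mu)$ consists of the $\beta$-types obtained as follows. Take a tail name and an uncountable bounded $Y\subseteq\kappa$ such that all labels of the induced name are constant functions on $Y$. Replace each label by its value, and take the type of any condition.

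Each step of the recursion in Definition 4.2 raises ranks by a finite amount. So there is a countable $\beta^*$ such that $\mathcal S(z,\mu)\in V_{z+\beta^*}$ and $\mathcal G(\mu)\in V_{\mu+\beta^*}$ whenever $\omega\le\mu<z$.

Let $\mathbb Q=\operatorname{Col}(\omega,V_\kappa)$. Call an inaccessible $z<\kappa$ *reflecting* if $\mathbb Q$ forces that there is an elementary embedding $j$ of the ground model structure $(V_\kappa,\in,c)$ into itself, with critical point $z$, such that
$$S^{v}\in\mathcal G(\mu)\quad\text{whenever }\omega\le\mu<z\text{ and }S\in\mathcal S(z,\mu),\qquad\text{where }v(f)=j(f)(z).\tag{4.1}$$

**Lemma 4.4.** *There are infinitely many reflecting cardinals.*

*Proof.* Let $\mathfrak H$ be $H(\theta)$ with a well-ordering and constants for $\kappa,c,\beta,\beta^*$. Let $\mathfrak A$ consist of the relations on $V_\kappa$ definable in $\mathfrak H$. Take a good set $Y\cup\{z\}$, with $Y\subseteq z$ of type $\omega_1$, whose height is at least $|V_{z+\beta^*+2}|$.

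Put $\lambda=|V_{z+\beta^*+1}|$. The height is at least $\lambda^+$, and finite tuples realize at most $\lambda$ first-order types over $V_{z+\beta^*}$ in $\mathfrak H$. By the pigeonhole principle we can recursively choose such types $p_0\subseteq p_1\subseteq\cdots$ so that, for every $\xi<\lambda^+$, some node of $T(Y\cup\{z\})$ of length $k$ and rank at least $\xi$ realizes $p_k$. Fix a node $\vec z_k$ realizing $p_k$.

Let $y_0<y_1<\cdots$ be the first $\omega$ members of $Y$. Let $M$ be the hull of $V_{y_0}\cup\{y_i:i<\omega\}$ in $\mathfrak H$, and let $j:M\to M$ be the shift. Define a map $e$ on $M\cap V_{y_0+\beta^*}$ by
$$e(t(u,y_0,\dots,y_k))=t(u,z,\vec z_k)\qquad(u\in V_{y_0}).$$
For fixed $k$, this is well defined and elementary by goodness. Its values lie in $V_{z+\beta^*}$, so the coherence of the $p_k$ shows that they do not depend on $k$. Thus $e$ is elementary, it is the identity on $V_{y_0}$, and $e(y_0)=z$.

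Let $J$ be the hull of $\operatorname{ran}e$. By elementarity, $J\cap V_{z+\beta^*}=\operatorname{ran}e$. We also have, for infinite $\mu<y_0$:
$$\text{if }f\in M\text{ and }f:y_0\to Z_\mu,\text{ then }e(f)\text{ has the constant value }j(f)(y_0)\text{ on }Y.\tag{4.2}$$
Indeed, $j(f)(y_0)\in V_{y_0}$, and for $y\in Y$ the tuples $(y_0,\dots,y_{k+1})$ and $(y,z,\vec z_k)$ have the same type over $V_{y_0}$.

Now let $S\in M\cap\mathcal S(y_0,\mu)$. Form $S^*$ from $S$ by hereditarily discarding the types which are not in $M$, and replacing each label $f$ by $j(f)(y_0)$. We claim that $S^*\in\mathcal G(\mu)$.

Since $e(S)\in\mathcal S(z,\mu)$, there are a tail name $\mathbb P\in J$ and a condition $p\in\mathbb P\cap J$ whose induced type is $e(S)$. By elementarity, $\mathbb P\cap J$ is a tail name. The induced type of $p$ in it is obtained from $e(S)$ by hereditarily discarding the types not in $J$. Its labels lie in $\operatorname{ran}e$, so they are constant on $Y$ by (4.2). Since $e$ is an isomorphism onto $J\cap V_{z+\beta^*}$, replacing the labels by their values on $Y$ yields exactly $S^*$. This proves the claim.

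Let $\bar M$ be the transitive collapse of $M$. The collapse fixes each $\mathcal G(\mu)$ for $\mu<y_0$. So the collapse of $j$ gives an embedding satisfying (4.1) for $\bar M$ and $y_0$. Let $G$ be generic over $V$ for $\mathbb Q^{\bar M}$. In $\bar M[G]$, the existence of such an embedding is a $\Sigma^1_1$ assertion about a real coding the relevant objects. It holds in $V[G]$, hence in $\bar M[G]$. Thus $y_0$ is reflecting in $\bar M$, and therefore in $V$. By indiscernibility, every $y_i$ is reflecting. ∎

*Proof of Theorem 4.1.* Choose reflecting cardinals $\kappa_0<\kappa_1<\cdots$, and $\mathbb Q$-names for witnessing embeddings. Force with the finite support product of $\omega$ copies of $\mathbb Q$. Let $G_m$ be the $m$th generic filter, and let $j_m\in V[G_m]$ be the embedding for $\kappa_m$. Define
$$s(m)=j_0j_1\cdots j_{m-1}(\kappa_m).$$
By absoluteness, $c^*(s)\in B_n$ for some $n$. Put
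$$z=\kappa_n,\qquad h=j_0\cdots j_{n-1},\qquad a=s\restriction n,\qquad x(l)=j_{n+1}\cdots j_{n+l}(\kappa_{n+1+l}).$$
Let $\mu=\kappa_{n-1}$, or $\mu=\omega$ if $n=0$. Then $a\in{}^nh(\mu)$, $s(n)=h(z)$, and $s(n+1+l)=hj_n(x(l))$.

The sequence $x$ is given by a tail name in $V$, whose partial order $\mathbb P$ is the product of the factors after the $n$th. For $x_p$, take the longest initial segment of $\dot x$ of length at most $|p|$ which $p$ decides.

Work over $W=V[G_0,\dots,G_n]$. Relabel the induced ${}^zZ_\mu$-name by $v(f)=j_n(f)(z)$. The resulting generic sequence is $w(l)=d_\mu(z,j_n(x\restriction l))$. By elementarity,
$$h(w(l))(a)=c(s\restriction(n+1+l)).$$
Thus $w$ belongs to the set
$$B=\big\{w'\in{}^\omega Z_\mu:\langle c(a\restriction m):m\le n\rangle^\frown\langle h(w'(l))(a):l<\omega\rangle\in B_n\big\},$$
which has a $\boldsymbol\Pi^0_\beta$ code in $W$. Some $p\in\mathbb P$ forces this over $W$.

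By (4.1), the $\beta$-type of $p$ in the relabelled name belongs to $\mathcal G(\mu)$. Choose in $V$ a tail name $\mathbb P'$, a condition $p'$, and an uncountable bounded set $Y$ witnessing this. By Lemma 4.3, applied in $W$, forcing below $p'$ produces sequences $x'\in{}^\omega\kappa$ and $w'\in B$ such that
$$d_\mu(\eta,x'\restriction l)=w'(l)\qquad(\eta\in Y,\ l<\omega).$$
Apply $h$ to each of these statements about $Y$, and put $x''=h\circ x'$. We find that $c^*(a^\frown\langle\eta\rangle^\frown x'')$ is the same for all $\eta\in h(Y)$, and that it belongs to $B_n$.

Both $a$ and $h(Y)$ lie in $V$, so by absoluteness there is a sequence $x''$ with these two properties in $V$. But $h(Y)$ is uncountable in $V$. Hence $A_n$ is not $\aleph_1$-narrow in coordinate $n$, a contradiction. ∎

## 5. Narrow Coverings and the Core Model

We now prove a converse. Let $K$ be the Dodd–Jensen core model.

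**Theorem 5.1.**

(a) *$NNC(\kappa,\aleph_1,G_\delta)$ implies that $0^\sharp$ exists.*

(b) *If there is no inner model with a measurable cardinal, then $NNC(\kappa,\aleph_1,\mathrm{Borel})$ implies that $\mathrm{Ht}(\kappa)$ holds in $K$.*

In particular, if $V=L$ and $\kappa\to(\omega)^{<\omega}$, then $NNC(\kappa,\aleph_1,F_\sigma)$ holds and $NNC(\kappa,\aleph_1,G_\delta)$ fails.

**Corollary 5.2.** *The following are equiconsistent:*
$$(\exists\kappa)\,\mathrm{Ht}(\kappa),\qquad(\exists\kappa)\,NNC(\kappa,\aleph_1,\mathrm{Borel}),\qquad NNC(2^{\aleph_0},\aleph_1,\mathrm{Borel}).$$
*Their strength is strictly between those of $(\exists\kappa)\,\kappa\to(\omega_1)^{<\omega}$ and $(\exists\kappa)\,\kappa\to(\omega_1+\omega)^{<\omega}$.*

*Proof.* Use Theorems 4.1, 5.1(b) and 2.2(c), Proposition 2.4, and the fact that measurable cardinals satisfy $\mathrm{Ht}$. ∎

For the rest of this section, assume that there is no inner model with a measurable cardinal. Ranks $V_\xi$, cardinalities and inaccessibility are computed in $K$. The notions "countable" and "$\omega_1$" keep their meaning from the real universe.

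We present $K$ as $L[E]$, as in [17]. It is universal and has no total measures, and every mouse has at most one total measure. We also use the following facts.

**(K1)** ([17, Chapter 5]) Mice are prewellordered by the mouse order $\le^*$. If one mouse embeds elementarily into another, then the first is $\le^*$ the second. Two mice are equivalent iff they have a common iterate obtained without truncation.

The transitive collapses of elementary substructures of $K|\theta$ are mice without total measures. So two such collapses are equivalent only if they are equal.

**(K2)** (Dodd and Jensen; see [4] and [6, §1]) No elementary embedding of $K|\omega_1$ into a transitive structure moves an ordinal.

**(K3)** (Jensen's indiscernibles lemma [5]; see also [4, 6]) Let $\delta$ be a limit of inaccessibles of $K$, and let $\mathfrak B=(V_\delta,\in,E\cap V_\delta,A)\in K$. Let $Y$ be cofinal in $\delta$, of order type $\omega_1$, and good for $\mathfrak B$, with $\mathfrak B\restriction V_u\prec\mathfrak B$ for all $u\in Y$. Then there is $I\in K$ which is good for $\mathfrak B$ and satisfies $Y\subseteq I\subseteq\delta$.

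For part (b), suppose that $\mathfrak A$ and $\beta<\omega_1^K$ witness the failure of $\mathrm{Ht}(\kappa)$ in $K$. For part (a) they can be chosen arbitrarily. Let $\mathfrak K$ be $K|\theta$ with a constant for an ordinal $\zeta$ coding $(\kappa,\omega_1,\mathfrak A,\beta)$. Hulls are now taken in $\mathfrak K$.

Given a countable $N\prec\mathfrak K$ and $\alpha<\kappa$, put
$$P=\operatorname{Hull}(N\cup\{\alpha\}),\qquad P_g=\operatorname{Hull}(N\cup(P\cap g))\quad(g\in P\cap\kappa).$$
Consider the following conditions on $N$ and $\alpha$.

1. $\sup(P\cap\omega_1)=\sup(N\cap\omega_1)$.
2. If $g\in P\cap\kappa$ and $A\in P$ is a subset of ${}^{<\omega}g$, then $A=B\cap{}^{<\omega}g$ for some $B\in P_g$.
3. If $g\in P\cap\kappa$ and $g\notin P_g$, then $g$ is inaccessible, and there is a map $e:P\cap V_{g+\beta+\omega}\to P_g$ which preserves all formulas of $\mathfrak K$, is the identity on $P\cap V_g$, and satisfies $e(x)\cap P_g=e[x\cap P]$ for all $x$ in its domain.

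For $s\in{}^\omega\kappa$, let $N_n(s)=\operatorname{Hull}(\{s(i):i\ge n\})$. Let $A_n$ be the set of $s$ such that $N_{n+1}(s)$ and $s(n)$ satisfy (1) and (2). Let $A'_n\subseteq A_n$ be the set where (3) holds as well.

**Lemma 5.3.** *Each $A_n$ is $G_\delta$, each $A'_n$ is Borel, and the $A'_n$ cover ${}^\omega\kappa$.*

*Proof.* The members of $N$, $P$ and $P_g$ are values of countably many Skolem terms at finitely many coordinates of $s$. A first-order statement about finitely many such values defines a clopen set. Conditions (1) and (2) have the form "for all terms there are terms such that a clopen condition holds", so they are $G_\delta$.

In (3), the map $e$ is determined by recursion. It starts as the identity on $P\cap V_g$, and $e(x)$ is the unique $x'\in P_g$, if there is one, with $x'\cap P_g=e[x\cap P]$. By induction on $\xi\le\beta+\omega$, the statement that one term has its value in $V_{g+\xi}$ and is sent to the value of another term is a Borel condition on $s$. Hence (3) is Borel.

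Now fix $s$. The following are nonincreasing in $n$: the mouse rank of the collapse of $N_n(s)$, the order type of $N_n(s)\cap\zeta$, and $\sup(N_n(s)\cap\omega_1)$. Choose $n$ so that all three agree at $n$ and $n+1$. Put $N=N_{n+1}(s)$ and $P=N_n(s)$. Then (1) holds.

Since $N\subseteq P_g\subseteq P$, (K1) gives an isomorphism $e:P\to P_g$, and it fixes $\zeta$. It is the identity on $P\cap g$, because $P\cap g\subseteq P_g$. For $A$ as in (2), the sets $A$ and $e(A)\cap{}^{<\omega}g$ belong to $P$ and have the same members in $P$. So they are equal.

If $g\notin P_g$, then $g$ is the first ordinal moved by the elementary embedding $e:P\to P$, so $g$ is inaccessible. Each member of $P\cap V_g$ is then definable from an ordinal in $P\cap g$, and so is fixed. The restriction of $e$ witnesses (3). ∎

Suppose that $A_n$ is not $\aleph_1$-narrow in coordinate $n$. Then there are a countable $N\prec\mathfrak K$ and an uncountable set $U\subseteq\kappa$ such that $N$ and each $\alpha\in U$ satisfy (1) and (2). If $A'_n$ is not narrow, we can require (3) as well. Put
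$$D=\bigcup_{\alpha\in U}\operatorname{Hull}(N\cup\{\alpha\})\cap\kappa,\qquad X_\gamma=\operatorname{Hull}(N\cup(D\cap\gamma)).$$
Let $\delta$ be least such that $D\cap\delta$ is uncountable, and put $X=X_\delta$. By (1), $\delta>\omega_1$.

**Lemma 5.4.** *For every $\gamma<\delta$ we have $X\cap\gamma\subseteq X_\gamma$. Consequently $X\cap\delta$ has order type $\omega_1$.*

*Proof.* We show by induction on $\max a$ that $\operatorname{Hull}(N\cup a)\cap\gamma\subseteq X_\gamma$ for all finite $a\subseteq D$. This is clear if $a\subseteq\gamma$.

Otherwise let $g=\max a\ge\gamma$, and let $b$ enumerate $a\setminus\{g\}$. Suppose $\xi=t(g,b)<\gamma$, where $t$ is a term with parameters from $N$. Choose $\alpha\in U$ whose hull $P$ contains $g$. Apply (2) to the graph of $t(g,\cdot)$ restricted to ordinals below $g$, obtaining $B\in P_g$. Then $\xi$ is the least ordinal with $b^\frown\langle\xi\rangle\in B$. So $\xi$ is in the hull of $N$ and a finite subset of $D\cap g$, and the induction hypothesis applies.

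The last assertion follows because $X_\gamma$ is countable for $\gamma<\delta$. ∎

Let $\pi:\bar X\to X$ be the inverse of the transitive collapse, and let $z=\min(X\setminus\delta)$. Then $\pi(\omega_1)=z$. Since $\pi[\omega_1]$ is cofinal in $\delta>\omega_1$, the critical point of $\pi$ is countable.

*Proof of Theorem 5.1(a).* If $0^\sharp$ does not exist, then $K=L$. A failure of narrowness for $A_n$ would give an elementary embedding $\pi:L_{\bar\theta}\to L_\theta$ with critical point less than $|\bar\theta|$. By Kunen's theorem this implies that $0^\sharp$ exists [9, Chapter 18]. So the sets $A_n$ form an $\aleph_1$-narrow $G_\delta$ covering. ∎

**Lemma 5.5.** *Every subset of $\omega_1$ in $\bar X$ contains or is disjoint from a club.*

*Proof.* Coiterate $K$ with $\bar X$. By universality, the $\bar X$ side has no truncation. As $\bar X$ has no total measures, that side does not move, and $\bar X$ is an initial segment of the last model on the $K$ side.

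By (K2), $K$ and $\bar X$ disagree below $\omega_1$. So the $K$ side begins by truncating to a countable mouse. Its models remain countable at countable stages, so the iteration has at least $\omega_1$ steps.

There are only finitely many truncations. From some countable stage up to $\omega_1$, the iteration therefore uses the successive images of a single measure, and the critical points form a club in $\omega_1$. Every subset of $\omega_1$ in the $\omega_1$th model contains or is disjoint from a tail of this club. Later stages add no subsets of $\omega_1$, so the lemma follows. ∎

*Proof of Theorem 5.1(b).* It suffices to show that every $A'_n$ is narrow. Suppose not, and use the notation above, with (3) holding for all $\alpha\in U$.

*Step 1: choosing a generator.* For each $A\subseteq z$ in $X$, choose a club $C_A\subseteq\omega_1$ such that $\pi[C_A]$ is included in or disjoint from $A$. By Lemma 5.4,
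$$X_{\pi(\nu)}=\operatorname{Hull}(N\cup\pi[\nu])\qquad(\nu<\omega_1).$$
These sets form a continuous chain of countable sets with union $X$. We can therefore choose $\nu$ so that, with $y=\pi(\nu)$, we have $z\in X_y$, $X_y\cap z=\pi[\nu]$, and $\nu\in C_A$ for all $A\subseteq z$ in $X_y$.

Let $Y$ be the image under $\pi$ of $\bigcap_{A}C_A\setminus\nu$, where $A$ ranges over the subsets of $z$ in $X_y$. Then $Y$ is cofinal in $\delta$, has order type $\omega_1$, and has minimum $y$. Moreover,
$$\text{if }A\in X_y,\ A\subseteq z\text{ and }y\in A,\text{ then }Y\subseteq A.\tag{5.1}$$

We have $y\notin X_y$, whereas $y\in X_{y+1}$ by Lemma 5.4. So $y\in D$. Choose $\alpha\in U$ whose hull $P$ contains $y$. Since $P_y\subseteq X_y$, we have $y\notin P_y$. Thus $y$ is inaccessible, and (3) supplies a map $e$.

We check that $e(y)=z$. The last clause of (3) gives $e(y)=\min(P_y\setminus y)$, and this is at least $z$ because $P_y\subseteq X_y$. On the other hand, $z=t(b)$ for a term $t$ over $N$ and some $b\in{}^{<\omega}y$. If $z<e(y)$, then by elementarity there is $b'\in P\cap{}^{<\omega}y$ with $y\le t(b')<e(y)$. But then $t(b')\in P_y$, a contradiction.

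It follows that $P_y\cap V_z=P\cap V_y$. Comparing members in $P$ and in $P_y$, respectively, we get
$$\begin{aligned}e(A)\cap V_y&=A&&\text{for }A\subseteq V_y\text{ in }P,\\ e(A\cap V_y)&=A&&\text{for }A\subseteq V_z\text{ in }P_y.\end{aligned}\tag{5.2}$$

*Step 2: obtaining indiscernibles.* By (5.1), all members of $Y$ are inaccessible. Given $R\subseteq V_z\times z$ in $P_y$, let $R'=e(\{x\in V_y:R(x,y)\})$. The statement
$$(\forall x\in V_u)\,(x\in R'\leftrightarrow R(x,u))$$
holds for $u=y$ by (5.2), and hence for all $u\in Y$ by (5.1). Iterating this, we obtain the following.

$(*)$ *For each $R\subseteq V_z\times{}^kz$ in $P_y$, there is $R^*\subseteq V_z$ in $P_y$ such that $R(x,\vec u)\leftrightarrow x\in R^*$ whenever $\vec u$ is an increasing $k$-tuple from $Y$ and $x\in V_{\min\vec u}$.*

In particular, for $k\ge1$ there is $T_k\subseteq V_z$ in $P_y$ such that, for these $x$ and $\vec u$,
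$$\mathfrak A\models\varphi(x,\vec u)\iff(\varphi,x)\in T_k.\tag{5.3}$$

Let $\mathfrak B\in P_y$ be $(V_z,\in,E\cap V_z,A)$, where $A$ is the satisfaction relation of $\mathfrak A$ restricted to $V_z$. By $(*)$, the set $Y$ is good for $\mathfrak B$.

The set $V_y$ is closed under the Skolem functions of $\mathfrak B$. Indeed, a counterexample could be chosen in $P\cap V_y$, and its value would then lie in $P_y\cap V_z\subseteq V_y$. By (5.1), $\mathfrak B\restriction V_u\prec\mathfrak B$ for every $u\in Y$, and hence also for $u=\delta$.

Now (K3) gives a set $I\in K$, with $Y\subseteq I\subseteq\delta$, which is good for $\mathfrak B$ and therefore for $\mathfrak A$. Since $Y$ is cofinal in $I$, (5.3) holds for tuples from $I$ as well. Let $I_0\in K$ consist of the first $\omega_1^K$ members of $I$.

*Step 3: a descending sequence.* Work in $K$ to define the following function. For $\xi<u_1<\cdots<u_k<\kappa$, where $k\ge0$, let $\rho(\xi,\vec u)$ have as its domain the sets $J\subseteq\xi$ of type $\omega_1^K$ for which $J\cup\{\xi,u_1,\dots,u_k\}$ is good for $\mathfrak A$. Its value at $J$ is the rank of $\vec u$ in $T(J\cup\{\xi\})$.

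By the choice of $\mathfrak A$ and $\beta$, these ranks are below $|V_{\xi+\beta}|$. Using the canonical well-ordering, we may thus regard $\rho(\xi,\vec u)$ as a member of $V_{\xi+\beta+\omega}$.

Apply $(*)$ to the graph of $\rho$. For increasing $k$-tuples $\vec u$ from $Y$ above $y$, the value $b_k=\rho(y,\vec u)$ does not depend on $\vec u$. It is definable from $y$ and the corresponding $R^*$, so $b_k\in P\cap V_{y+\beta+\omega}$.

Fix $k$. Members of $Y$ witness that there are $y<u_1<\cdots<u_k<\kappa$ such that:

* $\{y,u_1,\dots,u_k\}$ is good for $\mathfrak A$;
* the type of $(y,u_1,\dots,u_k)$ over $V_y$ is $T_{k+1}\cap V_y$;
* $\rho(y,u_1,\dots,u_i)=b_i$ for all $i\le k$.

All parameters of this existential statement are in the domain of $e$. Applying $e$ and (5.2), we get a good set $\{z<z_1<\cdots<z_k\}\subseteq\kappa$ whose type over $V_z$ is $T_{k+1}$, and such that $\rho(z,z_1,\dots,z_i)=e(b_i)$ for all $i\le k$.

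The set $I\cup\{z,z_1,\dots,z_k\}$ is good for $\mathfrak A$. To see this, consider a formula with parameters from $V_\gamma$, where $\gamma\in I$, evaluated at an increasing tuple from this set with entries at least $\gamma$. By goodness of $\{z,z_1,\dots,z_k\}$ and (5.3), the entries which are at least $z$ can be replaced by sufficiently large members of $I$ without changing the truth value. The goodness of $I$ then applies.

Hence $e(b_i)(I_0)$ is the rank of $\langle z_1,\dots,z_i\rangle$ in $T(I_0\cup\{z\})$, and so
$$e(b_0)(I_0)>e(b_1)(I_0)>\cdots>e(b_k)(I_0).$$
Neither $I_0$ nor the objects $e(b_i)$ depend on $k$. We have produced an infinite descending sequence of ordinals, and this contradiction completes the proof. ∎

## 6. Open Problems

1. What is the exact strength of $NNC(\kappa,\aleph_1,G_\delta)$? It implies that $0^\sharp$ exists and follows from $\mathrm{Ht}(\kappa)$. Does the strength increase with the Borel level?

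2. Is $NNC(\kappa,\aleph_1,\mathrm{Borel})$ preserved by all c.c.c. forcing, and does it follow from real-valued measurability? These questions come from [7]; Corollary 3.3 answers them only for $F_\sigma$ sets.

3. Can a zero-dimensional metrizable space with no zero-dimensional completion be obtained without large cardinals? This too is asked in [7]. By Corollaries 3.3 and 3.4, such a construction could use neither $S(\aleph_0)$ nor the variant considered above.
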